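\documentclass[onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\sS}{\mathsf{s}}
\newcommand{\sY}{\mathsf{y}}
\newcommand{\sZ}{\mathsf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{First-order optimal nanopore codes beyond the small-$t$ regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The adversarial nanopore channel reads a $q$-ary string of length $n$ as its sequence of overlapping $\ell$-mers, and an adversary may then insert, delete or substitute $t$ of them. Apart from isolated cases, codes of first-order optimal redundancy were known only for $t\le \ell/2$. We remove the bound on $t$ in terms of $\ell$, provided that the window grows faster than $\sqrt{\log n}$. Let $q$ be a fixed power of two. For $\sqrt{\log n}\ll \ell\le(1-\varepsilon)\log_q n$ and $\sqrt{\log_q n}\le t\le n^{o(1)}$, we show that the optimal redundancy is
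\[
(1+o(1))\,t\,(\log_q n-\ell),
\]
both for deletions and for general edits. It is attained by explicit codes whose deterministic encoder and decoder run in time $n^{O(1)}$, with an exponent that does not depend on $t$ or $\ell$. The case of a constant window with $t\gg\ell$ remains open.
\end{abstract}

\section{Introduction}

A nanopore sequencer responds to several consecutive bases at once. A standard abstraction is that it reports the length-$\ell$ substrings, or $\ell$-mers, of the stored string, and that these reports are noisy. One line of research treats the noise as random and studies achievable rates \cite{mao}. Another treats it as adversarial and asks how much redundancy a prescribed number of errors requires \cite{hulett,banerjee,chee}. This paper belongs to the second line.

We use the model of Xie and Chen \cite{xc}, in which an adversary applies at most $t$ edits to the sequence of $\ell$-mers. For constant $\ell$ and $t$, they proved that redundancy $t\log_q n-O(1)$ is necessary. They attained $t\log_q n+O(\log\log n)$ for deletions when $t\le\min\{(\ell-1)/2,(\ell+2)/3\}$, and for edits when $t\le\min\{(\ell-1)/4,(\ell+2)/6\}$. Ye and Ge \cite{yg} extended the range for deletions to $t\le\ell/2$, reduced the overhead to $O(1)$, and treated $\ell=2t-1$ and three small pairs $(\ell,t)$. The general constructions in both papers rely on the fact that few errors can only change the lengths of certain periodic substrings, called check patterns. Xie and Chen asked what can be done for larger $t$.

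The difficulty is that $\ell$ edits of $\ell$-mers can simulate an arbitrary edit of one symbol. For large $t$ the channel therefore contains a classical edit channel, and check patterns can be created, destroyed and renumbered. The available codes are then the classical ones. For fixed $t$, Levenshtein's bounds on the coefficient of $\log_q n$ are $t$ and $2t$ \cite{lev}. The coefficient $2t$ has recently been attained explicitly \cite{bui,gsy,xcmulti}, and En Gad \cite{engad} lowered the existential bound to $2t-1$. For growing $t$, efficient codes are known with redundancy within a constant or logarithmic factor of optimal \cite{cjlw,haeupler}. Nanopore errors governed by a length parameter that grows with $n$ are considered, in a different model, in \cite{cmrs}.

\indent{\em Our contributions.}
Write $L=\log_q n$. For $10\sqrt L\le\ell\le L$ and every $t\le n/L^2$, we construct $t$-edit-correcting codes with polynomial-time encoding and decoding and redundancy
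\[
t(L-\ell)+O\Big((t+\sqrt L)\sqrt L\,\big(L/\ell+\log^2L\big)\Big).
\]
We also prove that deletions alone require redundancy $t(L-\ell-\log_q t)-O(t\log L)$. The two bounds agree to first order in the range stated in the abstract. In that range $t$ may be far larger than $\ell$, so that the adversary can make an unbounded number of arbitrary symbol edits. Nevertheless the sphere-packing bound is the correct answer.

The construction splits a string into a \emph{skeleton}, obtained by contracting its periodic stretches, and the lengths of those stretches. Changing the skeleton costs the adversary many edits, so the skeleton can be recovered with lower-order redundancy. The main step is to estimate the lengths from the corrupted output with total error $(1+o(1))t$. The factor matters here: a consistent sequence nearest to the output is only known to be within $2t$ edits of the truth, and this would double the redundancy. We use such a sequence only to locate the stretches, and we measure them in the raw output. A binary BCH syndrome then corrects the estimate.

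Protecting the lengths of periodic stretches by a Sidon-type checksum is the idea of \cite{xc,yg} and of earlier work on duplications \cite{kt}. Contracting repeats before correcting edits appears in \cite{tang}. Our recovery of the skeleton follows the approach of \cite{cjlw,cjlwblock}, in which a pseudorandom mask removes long repeats and the string is cut into content-defined blocks.

Our result falls short of the question of \cite{xc} in its original form, where $\ell$ is constant. For a given window, the first-order statement concerns block lengths up to $q^{o(\ell^2)}$.

\indent{\em Paper outline.}
Section~\ref{sec:model} describes the channel and proves the structural results. Section~\ref{sec:bound} gives the lower bound on the redundancy. Section~\ref{sec:codes} presents the codes, and Section~\ref{sec:end} discusses what remains open.

\section{Channel model and structural results}\label{sec:model}

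Let $\Sigma_q$ be an alphabet of size $q$. A codeword $(x_1,\dots,x_n)\in\Sigma_q^n$ is placed between two known adapters $(x_{-\ell+1},\dots,x_0)$ and $(x_{n+1},\dots,x_{n+\ell})$. The channel forms the $\ell$-mers $\mathbf s_i=(x_{i-\ell+1},\dots,x_i)$ for $0\le i\le n+\ell$. The adversary makes at most $t$ insertions, deletions and substitutions of $\ell$-mers, keeping $\mathbf s_0$ first and $\mathbf s_{n+\ell}$ last. The output is $(\mathbf z_0,\dots,\mathbf z_N)$. The redundancy of a code $\mathcal C\subset\Sigma_q^n$ is $n-\log_q|\mathcal C|$.

A sequence of $\ell$-mers is \emph{consistent} if it is the list of all $\ell$-mers of some string. An \emph{alignment} of two sequences writes them in two rows, with blanks allowed but with no column entirely blank. A column holding two equal elements is a \emph{match}. The \emph{cost} of the alignment is the number of other columns.

Except in Section~\ref{sec:bound}, we assume that $q$ is a fixed power of two, that $n$ is sufficiently large, and that
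\begin{equation}\label{eq:range}
10\sqrt L\le \ell\le L,\qquad 1\le t\le n/L^2,\qquad\text{where } L=\log_q n .
\end{equation}
Implied constants depend only on $q$. We set
\[
h=\lfloor\sqrt L\rfloor,\qquad k=\ell-h,\qquad W=8\lceil L\rceil,\qquad b=2+\lfloor 6t/h\rfloor .
\]
Then $k-2h\ge\max\{7h,\ell/2\}$ and $6t\le bh$.

A word $w$ has \emph{period} $T$ if $w_i=w_{i+T}$ whenever both symbols exist.

\begin{theorem}[Fine and Wilf \cite{fw}]\label{thm:fw}
A word with periods $T,T'$ and length at least $T+T'-\gcd(T,T')$ has period $\gcd(T,T')$.
\end{theorem}

\begin{definition}[Runs and skeleton]
The \emph{tail} of an $\ell$-mer is its suffix of length $k$. A tail, or an $\ell$-mer with that tail, is \emph{periodic} if the tail has a period at most $h$. In a consistent sequence:
\begin{itemize}
\item a \emph{run} is a maximal block of consecutive periodic elements;
\item a \emph{repeat} is an element of a run other than its first;
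\item the \emph{skeleton} is the sequence of tails of the elements that are not repeats;
\item the \emph{index} of an element is the number of non-repeats up to and including it.
\end{itemize}
\end{definition}

Thus each run gives one periodic entry of the skeleton, and all its elements have the index of that entry. Runs play the role of the check patterns of \cite{xc}.

\begin{example}
With the toy values $k=4$ and $h=1$, consider the tails $\mathtt{CAAA},\mathtt{AAAA},\mathtt{AAAA},\mathtt{AAAA},\mathtt{AAAG},\mathtt{AAGT}$. There is one run, of length $3$ and index $2$. The skeleton is $\mathtt{CAAA},\mathtt{AAAA},\mathtt{AAAG},\mathtt{AAGT}$.
\end{example}

\begin{lemma}\label{le:basic}
In a consistent sequence the following hold.
\begin{enumerate}[label=(\roman*)]
\item The indices of two distinct runs differ by more than $k-2h$.
\item The tail of a repeat is determined by the tail of its predecessor. Hence the skeleton and the run lengths determine all tails.
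\item Any $w$ consecutive entries of the skeleton can be encoded injectively in $O(w+\ell)$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two periodic elements at distance at most $k-2h$, whose tails have least periods $T$ and $T'$. The tails overlap in at least $2h$ symbols, so the overlap has period $g=\gcd(T,T')$ by Theorem~\ref{thm:fw}. The overlap contains a full period of each tail, so each tail has period $g$. Hence $T=T'=g$, and the union of the two tails has period $T$. In particular, all elements in between are periodic. Distinct runs are therefore separated by at least $k-2h$ nonperiodic elements, which gives (i). At distance one, the argument shows that the last symbol of a repeat equals the symbol $T$ places earlier, which gives (ii).

For (iii), write the first entry in full, and also each entry that follows a periodic entry. Every other entry is the successor of the previous one in the consistent sequence, so its last symbol determines it. By (i), at most $2+2w/\ell$ entries are written in full.
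\end{proof}

The next lemma is the observation of \cite{xc,yg} that short bursts act only on periodic substrings, restated in terms of tails.

\begin{lemma}\label{le:short}
Suppose two consistent sequences both lead from an $\ell$-mer $P$ to an $\ell$-mer $Q$, with $\tau$ and $\rho$ elements strictly in between, where $\rho\le\tau\le h$. If $\tau=\rho$, the sequences are equal. Otherwise $P$ is periodic, and the tails of the longer sequence are obtained from those of the shorter by inserting $\tau-\rho$ periodic tails immediately after that of $P$. In both cases, the non-repeats after $P$ have the same tails in the two sequences.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the strings spelled by the two sequences. They have lengths $\ell+\tau+1$ and $\ell+\rho+1$, begin with $P$ and end with $Q$. As these lengths are at most $2\ell$, we have $X=Y$ when $\tau=\rho$.

Suppose $\delta=\tau-\rho>0$. In $Y$, the copies of $P$ and $Q$ overlap in a word $O$ of length $\ell-\rho-1\ge k$. Write $P=P'O$ and $Q=OQ'$. Then $Y=P'OQ'$ and $X=P'O'Q'$, where $|O'|=|O|+\delta$ and $O'$ both begins and ends with $O$. So $O'$ has period $\delta\le h$. The tails of $P$ and of the next $\delta$ elements of the longer sequence lie in $O'$, and are therefore periodic. The remaining tails lie in $OQ'$ and agree with those that follow $P$ in the shorter sequence.

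The $\delta$ extra elements are repeats. The element after them has a periodic predecessor in both sequences, so it and all later elements are repeats in one sequence exactly when they are in the other.
\end{proof}

The decoder will compare two consistent sequences through a third, arbitrary one. We fix the following setting for the rest of the paper.

\begin{definition}[Anchors and stretches]\label{def:setting}
Let $\sS$ and $\sY$ be consistent sequences with skeletons $S$ and $S'$, where $\sS$ has more than $6t$ elements. Let $\sZ$ be any sequence of $\ell$-mers. Let $\cA$ be an alignment of $\sS$ with $\sZ$ and $\cB$ an alignment of $\sY$ with $\sZ$, each of cost at most $3t$.

An \emph{anchor} is an element of $\sZ$ that is matched in both alignments. Its partners in $\sS$ and $\sY$ have indices denoted by $\iota$ and $\iota'$. The anchors divide the sequences into corresponding, possibly empty, \emph{gaps}. A gap is \emph{long} if it is the first or the last one, or if it contains more than $h$ elements of $\sS$ or of $\sY$. Otherwise it is \emph{short}. A \emph{stretch} is a maximal sequence of anchors joined by short gaps, together with those gaps.
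\end{definition}

By Lemma~\ref{le:short}, the difference $\iota-\iota'$ is the same at all anchors of a stretch. We call it the \emph{offset} of the stretch. If $P$ and $Q$ are the first and last anchors of the stretch, the same lemma shows that the entries of $S$ with indices in $(\iota(P),\iota(Q)]$ equal the entries of $S'$ with indices in $(\iota'(P),\iota'(Q)]$. We call these two intervals \emph{common segments}. An index $i$ of $S$ or $S'$ is \emph{$R$-safe} if $[i-R,i+R]$ lies in one common segment. The offsets give a bijection between the $R$-safe indices of $S$ and those of $S'$.

\begin{lemma}\label{le:safe}
Let $R\ge h+1$ and $1\le D\le R$. A set of indices of $S$, or of $S'$, that are pairwise at least $D$ apart contains at most $4bR/D$ indices that are not $R$-safe.
\end{lemma}

\begin{proof}
An element of $\sS$ in a gap is either unmatched in $\cA$, or matched to an element of $\sZ$ that is unmatched in $\cB$. The same holds for $\sY$ with the alignments exchanged. So if a gap contains $\tau$ elements of $\sS$ and $\rho$ of $\sY$, it accounts for at least $\max\{\tau,\rho\}$ of the combined cost. These maxima thus sum to at most $6t$. It follows that an anchor exists, that there are at most $b$ long gaps, and that there are at most $b-1$ stretches.

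A skeleton entry outside the common segments comes from a long gap or from the first anchor of a stretch. There are at most $6t+b\le bR$ such entries. Each common segment contains at most $2R$ further indices that are not $R$-safe. The unsafe indices therefore form at most $b$ intervals of total length at most $3bR$. These intervals contain at most $3bR/D+b\le 4bR/D$ members of the set.
\end{proof}

\section{A bound on the optimal code size}\label{sec:bound}

The bound below is a version of the counting arguments of \cite{lev,xc} that is uniform in all parameters.

\begin{theorem}\label{thm:lower}
Let $q,\ell\ge2$, $n>\ell$ and $t\ge1$. Every code of length $n$ that corrects $t$ deletions of $\ell$-mers has redundancy at least
\[
t\log_q\frac{n}{16(\ell+1)\,t\,q^{\ell}}-1 .
\]
\end{theorem}

\begin{proof}
Cut a string into $\lfloor n/(\ell+1)\rfloor$ disjoint pieces of length $\ell+1$ and a remainder. Call a piece \emph{marked} if it has the form $ac^{\ell}$ with $a\ne c$. For a uniformly random string, the number of marked pieces is binomial with mean
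\[
\mu=\Big\lfloor\frac n{\ell+1}\Big\rfloor\frac{q-1}{q^{\ell}}\ge\frac{n}{2(\ell+1)q^{\ell}} .
\]
We may assume $\mu\ge 8t$, since otherwise the claimed bound is negative. By the Chernoff bound, the fraction of strings with fewer than $\mu/2$ marked pieces is at most $e^{-\mu/8}\le(8t/\mu)^t$.

Now take a codeword with at least $\mu/2$ marked pieces. Deleting the $\ell$-mer $c^{\ell}$ of a marked piece gives the $\ell$-mer sequence of the string with one $c$ removed. Different marked pieces begin different maximal constant substrings, and none of these vanishes when shortened by one. So different choices of $t$ marked pieces give different strings of length $n-t$, and there are at least $(\mu/2t)^t$ choices. The strings obtained from different codewords must be distinct. Hence there are at most $q^{n-t}(2t/\mu)^t$ such codewords.

The code therefore has at most $2q^n(8t/\mu)^t$ words.
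\end{proof}

\section{Edit-correcting codes}\label{sec:codes}

We use three known results. All algorithms in them are deterministic.

\begin{theorem}[BCH sketches of sets \cite{dors}]\label{thm:sketch}
For $u,D\ge1$, every set $A\subset\{1,\dots,2^u-1\}$ has a sketch of $uD$ bits with the following property. From the sketch and any set $A'$ with $|A\triangle A'|\le D$ one can compute $A$. Sketching and recovery take time polynomial in $u$, $D$ and the sizes of the sets.
\end{theorem}

The sketch consists of the sums $\sum_{a\in A}a^{2j-1}$, $1\le j\le D$, taken in $\mathbb F_{2^u}$.

\begin{theorem}[Almost independent bits \cite{nn,aghp}]\label{thm:bias}
For $m,K\ge1$ and $\eta>0$ there is a generator $G$ with $m$ output bits and a seed of $O(K+\log(1/\eta)+\log\log m)$ bits, computable in time polynomial in $m$ and the seed length. For a uniform seed, any $K$ output bits are within statistical distance $\eta$ of uniform.
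\end{theorem}

\begin{theorem}[Binary edit codes \cite{cjlw,haeupler}]\label{thm:inner}
There is an $\alpha>0$ such that for $1\le K\le\alpha m$ there is a binary code with $m$ message bits and $O(K\log^2(m/K))$ redundant bits that corrects $K$ insertions and deletions. It is encodable and decodable in time polynomial in $m$.
\end{theorem}

\subsection{Good strings}

Let $n/2\le n_0\le n$. For $\mathbf x\in\Sigma_q^{n_0}$, let $\sS(\mathbf x)$ be the sequence of its $\ell$-mers, without adapters. A sequence is \emph{$W$-unique} if its substrings of length $W$ are pairwise distinct. Put $M=\lceil 8nq^{h-k}\rceil+4$.

\begin{definition}[Good strings]
The string $\mathbf x$ is \emph{good} if
\begin{enumerate}[label=(G\arabic*)]
\item every $8W$ consecutive elements of $\sS(\mathbf x)$ include at least $W$ non-repeats;
\item the skeleton of $\sS(\mathbf x)$ is $W$-unique;
\item $\sS(\mathbf x)$ has at most $M$ runs.
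\end{enumerate}
\end{definition}

By (G1), the runs of a good string have length less than $8W$, and its skeleton has at least $W$ entries.

We identify symbols with words of $\log_2q$ bits. Let $G$ be the generator of Theorem~\ref{thm:bias} with $m=n\log_2q$, $K=2(8W+k)\log_2q$ and $\eta=n^{-4}$, and keep its first $n_0$ symbols. Its seed has $O(L)$ bits.

\begin{lemma}\label{le:good}
For every $\mathbf m\in\Sigma_q^{n_0}$ there is a seed $\xi$ such that $\mathbf m\oplus G(\xi)$ is good.
\end{lemma}

\begin{proof}
We first bound some events for a uniformly random $\mathbf x$. Each of them depends on at most $2(8W+k)$ specified symbols.

Suppose $8W$ given consecutive elements include fewer than $W$ non-repeats. The set of non-repeats can be chosen in at most $(8e)^W\le q^{5W}$ ways. By Lemma~\ref{le:basic}(ii), the last symbol of each of the more than $7W$ repeats is determined by earlier symbols. So this event has probability at most $q^{-2W}\le n^{-4}$.

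For positions $i<i'$ of $\sS(\mathbf x)$, let $E_{i,i'}$ be the following event. Both elements are non-repeats, each is the first of $W$ non-repeats lying within $8W$ consecutive positions, and these two lists of $W$ non-repeats have the same tails. If (G1) holds and (G2) fails, then some $E_{i,i'}$ occurs.

To bound its probability, reveal $\mathbf x$ from left to right. For $1\le r<W$, the $(r+1)$-st non-repeat counted from $i$ comes no later than the $r$-th counted from $i'$. Whenever the latter is nonperiodic, its successor is the $(r+1)$-st non-repeat counted from $i'$. The event then requires the next symbol to equal one that has already been revealed. Two consecutive skeleton entries are never both periodic, so the event requires at least $W/2-1$ successive correct predictions of this kind. Hence $\Pr(E_{i,i'})\le q^{1-W/2}\le qn^{-4}$.

Finally, a given element is periodic with probability at most $\sum_{T\le h}q^{T-k}\le2q^{h-k}$.

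Now let $\mathbf x=\mathbf m\oplus G(\xi)$ with $\xi$ uniform. Each of these probabilities increases by at most $n^{-4}$. By a union bound, (G1) and (G2) hold except with probability $O(n^{-2})$. The expected number of periodic elements is at most $2nq^{h-k}+1\le M/4$, so (G3) fails with probability at most $1/4$.
\end{proof}

\subsection{Recovering the skeleton}

We associate a set of blocks with the skeleton $S$ of any consistent sequence. The starting points of the blocks are selected by a local rule. It combines a standard color reduction by primes \cite{kuhn} with the ruling-set procedure of \cite{aglp}.

For $1\le i\le|S|-W+1$, let $I_i$ be the $O(L)$-bit integer that encodes $S_{[i,i+W-1]}$ as in Lemma~\ref{le:basic}(iii). Consider the differences $I_i-I_j$ over all such $j$ with $0<|i-j|\le W$. If one of them is zero, $i$ is left uncolored. Otherwise $i$ receives the color $(p,\,I_i\bmod p)$, where $p$ is the least prime dividing none of the differences.

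The product of the differences has $O(L^2)$ bits, so $p=O(L^2)$ by Chebyshev's estimate. Colors can therefore be written with a fixed number $B=O(\log L)$ of bits. Two colored indices within distance $W$ have different colors.

Start with the set of all colored indices. In round $r=1,\dots,B$, remove each current index whose $r$-th color bit is $1$ and which is within distance $W$ of a current index whose $r$-th bit is $0$. Call the remaining indices \emph{selected}. They have three properties.
\begin{itemize}
\item Selected indices are more than $W$ apart. Indeed, two colors within distance $W$ differ in some bit, and both indices cannot survive the corresponding round.
\item Every colored index is within $BW$ of a selected one, since an index removed in a round is within $W$ of one that survives that round.
\item Whether $i$ is selected depends only on the entries within distance $(B+2)W$ of $i$.
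\end{itemize}

Put $R=(2B+3)W$. Let $\mathcal F(S)$ consist of the blocks $S_{[i,i+R]}$ for selected $i$, together with the block $S_{[1,1+R]}$, which is tagged as initial. Blocks are truncated at the end of $S$. By Lemma~\ref{le:basic}(iii), each block can be represented by a positive integer with $O(L\log L)$ bits.

\begin{lemma}\label{le:blocks}
If $S$ is $W$-unique and $|S|\ge W$, then $S$ can be computed from $\mathcal F(S)$ in polynomial time. In the setting of Definition~\ref{def:setting},
\[
|\mathcal F(S)\triangle\mathcal F(S')|\le D_1:=8b(2B+3)+2 .
\]
\end{lemma}

\begin{proof}
If $S$ is $W$-unique, all indices up to $|S|-W+1$ are colored. So the first selected index is at most $BW+1$, consecutive selected indices differ by at most $2BW+1$, and the last is at least $|S|-(B+1)W+1$. Thus consecutive blocks overlap in at least $W$ entries, and the last block reaches the end of $S$. Starting from the initial block, repeatedly take an unused block whose first $W$ entries occur in the part already built, and place it there. By $W$-uniqueness every placement is correct, and the process ends with $S$.

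An $R$-safe index is selected in one skeleton exactly when the corresponding index is selected in the other, and the two blocks are then equal. By Lemma~\ref{le:safe} with $D=W$, each skeleton has at most $4b(2B+3)$ other selected indices. The two initial blocks account for the remaining term.
\end{proof}

\subsection{Estimating the run lengths}

A misidentified run may have its length estimated very badly. To limit the damage, we represent a length $\lambda\ge0$ by the set
\[
\sigma(\lambda)=\{\lfloor\lambda/2\rfloor,\lceil\lambda/2\rceil\}.
\]
This set determines $\lambda$ and has at most two elements. Increasing $\lambda$ by one adds or removes exactly one element. Consequently
\begin{equation}\label{eq:snake}
|\sigma(\lambda)\triangle\sigma(\lambda')|\le\min\{|\lambda-\lambda'|,4\}.
\end{equation}

Work in the setting of Definition~\ref{def:setting}, with $\sS=\sS(\mathbf x)$ for a good $\mathbf x$. For each periodic entry $S_i$, let $\lambda_i$ be the length of the corresponding run. Number these entries $i_1<i_2<\cdots$, and put
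\[
A(\lambda)=\{(r,a):a\in\sigma(\lambda_{i_r})\}\subset\{1,\dots,M\}\times\{0,\dots,4W\}.
\]

The \emph{$\sS$-location} of a column of $\cA$ is the index of the last element of $\sS$ in or before that column, or $0$ if there is none. The \emph{$\sY$-location} of a column of $\cB$ is defined in the same way. Each element of $\sZ$ inherits both locations from its two columns.

The following estimate uses only $S$, $\sY$, $\sZ$ and $\cB$. For each periodic entry $S_i$:
\begin{itemize}
\item Suppose $S_{[i-W,i+W]}$ exists and occurs in $S'$, and let $j$ be the center of its first occurrence. Let $\hat\lambda_i$ be the number of periodic elements of $\sZ$ with $\sY$-location in $[j-h,j+h]$, capped at $8W$.
\item Otherwise let $\hat\lambda_i=0$.
\end{itemize}

\begin{lemma}\label{le:estimate}
Suppose that at most $t$ of the cost of $\cA$ is incurred between its first and last matches. Then
\[
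|A(\lambda)\triangle A(\hat\lambda)|\le D_2:=t+\lceil 64\,bW/\ell\rceil .
\]
\end{lemma}

\begin{proof}
Call a periodic index $i$ of $S$ \emph{regular} if it is $W$-safe and the estimate uses the index $j$ of $S'$ that corresponds to it.

We first count the irregular indices. By Lemma~\ref{le:basic}(i), and Lemma~\ref{le:safe} with $D=\ell/2$, each of $S$ and $S'$ has at most $8bW/\ell$ periodic indices that are not $W$-safe. Suppose $i$ is $W$-safe but the estimate uses another index $j'$. Then $S'_{j'}$ is periodic. Moreover $j'$ is not $W$-safe, since otherwise $S_{[i-W,i+W]}$ would occur twice in $S$. By $W$-uniqueness, each $j'$ is used by at most one $i$. So there are at most $16bW/\ell$ irregular indices. By \eqref{eq:snake}, they contribute at most $64bW/\ell$ to the symmetric difference.

It remains to prove that $\sum|\hat\lambda_i-\lambda_i|\le t$, where the sum is over regular $i$. Since $\lambda_i\le 8W$, the cap can only decrease this sum, and we ignore it.

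Consider an element of $\sZ$ in a stretch, and let $P$ be the last anchor at or before it. The gap that may follow $P$ in the stretch is short. So the element has $\sS$-location in $[\iota(P),\iota(P)+h]$ and $\sY$-location in $[\iota'(P),\iota'(P)+h]$. Hence, after correcting for the offset of the stretch,
\begin{equation}\label{eq:loc}
\text{the two locations of the element differ by at most }h .
\end{equation}

Fix a regular $i$, with corresponding index $j$. Let $\mathcal C_i$ be the set of columns of $\cA$ that contain an element of the run with index $i$, or an element of $\sZ$ with $\sY$-location in $[j-h,j+h]$. Locations are nondecreasing along an alignment, and $i$ and $j$ are $W$-safe. So all these columns lie between the first and last anchors of the stretch belonging to $i$, and \eqref{eq:loc} applies to their elements of $\sZ$. It has two consequences.
\begin{enumerate}[label=(\alph*)]
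\item Every column of $\mathcal C_i$ has $\sS$-location in $[i-2h,i+2h]$.
\item Every element of $\sZ$ in a column of $\mathcal C_i$ has $\sY$-location in $[j-h,j+h]$.
\end{enumerate}
The indices of distinct runs differ by more than $4h$. By (a), the sets $\mathcal C_i$ are therefore disjoint, and $\lambda_i$ is the number of columns of $\mathcal C_i$ with a periodic element in the row of $\sS$. By (b), $\hat\lambda_i$ is the number of columns of $\mathcal C_i$ with a periodic element in the row of $\sZ$.

A match contributes equally to these two counts, and any other column changes their difference by at most one. So $|\hat\lambda_i-\lambda_i|$ is at most the cost of $\cA$ within $\mathcal C_i$. The sets $\mathcal C_i$ are disjoint and lie between matches of $\cA$, so these costs sum to at most $t$. Now apply \eqref{eq:snake}.
\end{proof}

\subsection{The construction}

\begin{construction}\label{con:main}
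To encode $\mathbf m\in\Sigma_q^{n_0}$, find the first seed $\xi$ for which $\mathbf x=\mathbf m\oplus G(\xi)$ is good. Let $S$ be the skeleton of $\sS(\mathbf x)$ and let $\lambda$ list its run lengths. Form a binary \emph{digest} of fixed length from
\begin{enumerate}[label=(\roman*)]
\item the seed $\xi$ and the symbols $x_1,\dots,x_h$;
\item the sketch of $\mathcal F(S)$ given by Theorem~\ref{thm:sketch} with $D=D_1$;
\item the sketch of $A(\lambda)$ given by Theorem~\ref{thm:sketch} with $D=D_2$.
\end{enumerate}
Encode the digest by the code of Theorem~\ref{thm:inner} with $K=7t\log_2q$. Append fewer than $\log_2q$ zeros so that the result can be read as a string $\mathcal R\in\Sigma_q^r$. The length $r$ depends only on $q,n,\ell,t$, and we take $n_0=n-r$. The codeword is $(\mathbf x,\mathcal R)$.
\end{construction}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. The code of Construction~\ref{con:main} corrects $t$ edits of $\ell$-mers. It is encodable and decodable in deterministic time $n^{O(1)}$, and its redundancy is
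\begin{equation}\label{eq:red}
r\le t(L-\ell)+O\Big((t+\sqrt L)\sqrt L\,\big(L/\ell+\log^2L\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
We begin with the redundancy, measured in $q$-ary symbols. Part (i) of the digest has length $O(L)$. Part (ii) has length $D_1\cdot O(L\log L)=O(bL\log^2L)$. The universe in part (iii) has $M(4W+1)=O(Lq^{L-\ell+2h})$ elements, so this part has length
\[
D_2\big(L-\ell+2h+O(\log L)\big)=t(L-\ell)+O\big(t\sqrt L+bL^2/\ell\big).
\]
The length of the digest lies between $2th$ and $tL^{O(1)}$. Hence Theorem~\ref{thm:inner} applies, and it adds $O(t\log^2L)$ symbols. Since $b=O(1+t/\sqrt L)$, we obtain \eqref{eq:red}. In particular $r=o(n)$, so $n_0\ge n/2$ and $\sS(\mathbf x)$ has more than $6t$ elements.

The encoder tests polynomially many seeds, one of which succeeds by Lemma~\ref{le:good}. Its other steps also take polynomial time.

For decoding, we first note how the output can be cut. Let $0\le a<a'\le n+\ell$ with $a'-a>2t$. An alignment of cost at most $t$ between the channel input and output aligns $(\mathbf s_a,\dots,\mathbf s_{a'})$ with a substring of the output, whose endpoints are within $t$ of $a$ and $a'$. Add or remove at most $t$ output elements at each end. This gives an alignment of $(\mathbf s_a,\dots,\mathbf s_{a'})$ with $(\mathbf z_a,\dots,\mathbf z_{\min\{a',N\}})$ of cost at most $3t$. The added cost lies before all matches or after all matches, so at most $t$ of the cost lies between the first and last matches.

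The decoder has four steps.

\emph{Step 1: the digest.} Take $a=n_0+1$ and $a'=n$. The last symbols of $\mathbf z_a,\dots,\mathbf z_{\min\{a',N\}}$ form a string within $3t$ edits of $\mathcal R$. In binary, and counting the appended zeros, this amounts to at most $7t\log_2q$ insertions and deletions. So the decoder recovers the digest.

\emph{Step 2: a consistent sequence.} Take $a=\ell$ and $a'=n_0$. Then $\sS=\sS(\mathbf x)$ and $\sZ=(\mathbf z_\ell,\dots,\mathbf z_{n_0})$ have an alignment $\cA$ satisfying the hypothesis of Lemma~\ref{le:estimate}. The decoder does not know $\cA$. It computes a consistent sequence $\sY$ and an alignment $\cB$ of $\sY$ with $\sZ$ of least possible cost. This is a shortest-path problem whose states record the number of elements of $\sZ$ consumed and the last $\ell$-mer of $\sY$, if any. There are $O(nq^\ell)=O(n^2)$ states. As $\sS$ is a candidate, the cost of $\cB$ is at most $3t$. We are thus in the setting of Definition~\ref{def:setting}.

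\emph{Step 3: the skeleton.} The decoder computes the skeleton $S'$ of $\sY$ and the set $\mathcal F(S')$. By Lemma~\ref{le:blocks}, part (ii) of the digest yields $\mathcal F(S)$, and hence $S$.

\emph{Step 4: the run lengths.} The decoder computes $\hat\lambda$ from $S$, $\sY$, $\sZ$ and $\cB$. By Lemma~\ref{le:estimate}, part (iii) of the digest yields $A(\lambda)$, and hence $\lambda$.

By Lemma~\ref{le:basic}(ii), $S$ and $\lambda$ determine all tails of $\sS(\mathbf x)$, that is, the symbols $x_{h+1},\dots,x_{n_0}$. Part (i) supplies the first $h$ symbols and the seed, and $\mathbf m=\mathbf x\oplus G(\xi)$. Every step takes polynomial time.
\end{proof}

\begin{corollary}\label{cor:main}
Fix $\varepsilon>0$ and a power of two $q$. Let $n\to\infty$, and suppose that
\[
\frac{\ell}{\sqrt{\log_q n}}\to\infty,\qquad \ell\le(1-\varepsilon)\log_q n,\qquad \sqrt{\log_q n}\le t\le n^{o(1)} .
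\]
Then the least redundancy of a code correcting $t$ deletions of $\ell$-mers is $(1+o(1))\,t(\log_q n-\ell)$. The same holds for $t$ edits, and Construction~\ref{con:main} attains this value.
\end{corollary}

\begin{proof}
The error term in \eqref{eq:red} is $O(tL^{3/2}/\ell+t\sqrt L\log^2L)=o(tL)$. Theorem~\ref{thm:lower} gives the lower bound $t(L-\ell)-o(tL)$. Finally, $L-\ell\ge\varepsilon L$, and a code that corrects edits also corrects deletions.
\end{proof}

\begin{remark}
For $t=n^\gamma$ and $\ell=\beta L$, with constants $\beta,\gamma>0$ and $\beta+\gamma<1$, the two bounds are $(1-\beta+o(1))tL$ and $(1-\beta-\gamma-o(1))tL$. This is the gap between binary BCH codes and the Hamming bound at length $nq^{-\ell}$. Part (iii) of the digest is the only part that contributes to the leading term.
\end{remark}

\section{Concluding remarks}\label{sec:end}

For windows longer than $\sqrt{\log n}$, the small-$t$ restriction is not needed for first-order optimality. The edits that destroy synchronization are expensive enough to be corrected with lower-order redundancy. The remaining ones act like bit flips on about $nq^{-\ell}$ coordinates, and they determine the leading term.

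The threshold $\sqrt{\log n}$ enters at one point. A long gap is only guaranteed to cost about $h$ edits, and $h$ can be at most a constant fraction of $\ell$. Such a gap may spoil the estimates of all runs within $\Theta(\log n)$ skeleton entries, and there may be $\Theta((\log n)/\ell)$ of them. The second quantity is negligible against the first only when $\ell^2\gg\log n$. This explains the limit of our argument, and it is not a lower bound. Whether a constant window admits redundancy close to $t\log_q n$ for all $t$ remains open.

Our algorithms are polynomial, but the search for a mask has a large exponent, and we have not optimized any constants. Near-linear-time algorithms, and the size of the second-order term, are natural subjects for further work.

\end{document}
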